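# A short proof of the endpoint sparse bound for Bochner–Riesz multipliers in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Kesler–Lacey sparse bound for planar Bochner–Riesz multipliers at the critical exponent. The same proof gives the larger range of Beltran, Roos and Seeger, which is sharp up to its endpoint. The main step is a pointwise inequality of Hedberg type. No earlier theorem on Bochner–Riesz means, Fourier restriction or Kakeya maximal functions is assumed.

## 1. Introduction

Fix $0<\lambda<\frac12$. Let $B$ be the Fourier multiplier operator on $\mathbb R^2$ with symbol $(1-|\xi|^2)_+^\lambda$. The critical exponent and its dual are
$$
p=\frac4{3+2\lambda},\qquad r=p'=\frac4{1-2\lambda}.
$$
For a square $Q$, write $\langle f\rangle_{Q,q}=(|Q|^{-1}\int_Q|f|^q)^{1/q}$. A family $\mathcal S$ of squares is *sparse* if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/10$.

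**Theorem.** *Let $\frac4{1+6\lambda}<q<\infty$. For all bounded, compactly supported $f,g$ there is a sparse family $\mathcal S$ such that*
$$
|\langle Bf,g\rangle|\le C_{\lambda,q}\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{Q,p}\langle g\rangle_{Q,q}.
$$

### Previous results

Carleson and Sjölin [CS] proved that $B$ is bounded on $L^t$ for $p<t<p'$. Seeger [S], extending work of Christ [Ch], proved that $B$ is of weak type $(p,p)$. Lacey, Mena and Reguera [LMR] obtained the sharp open region of sparse bounds, and showed that the Theorem fails for $q<\frac4{1+6\lambda}$. I know of two proofs of sparse bounds at the critical exponent.

- **Kesler and Lacey** [KL] proved the Theorem for $4<q<p'$. They quote Seeger's vector-valued inequality [S, Theorem 2.1] and two estimates derived from it. They then sort a Calderón–Zygmund decomposition by scale, and control kernel tails with Bessel functions and interpolation.
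- **Beltran, Roos and Seeger** [BRS, Theorem 1.2] obtained the range stated above, which is the best known for general $\lambda$. They construct a special decomposition of the multiplier with moment conditions. Their input is an off-diagonal vector-valued inequality, which in the plane follows from Seeger's inequality and the Stein–Tomas theorem. They also treat higher dimensions, and the endpoint $q=2$ when $\lambda=\frac16$. We do not consider those cases.

### What is new

The contribution is the proof. Its main step is the pointwise inequality
$$
|Bh|^r\lesssim(Mh)^{r-s}(Sh)^s,\qquad 4<s<r.
$$
Here $M$ is the Hardy–Littlewood maximal operator, and $S$ is a sublinear operator with a strong $L^s$ estimate.

In a sparse recursion one must estimate $B(h1_{(3Q)^c})$ on each stopping square $Q$. The stopping rule controls the factor containing $M$, and the triangle inequality controls the factor containing $S$. The scales of the kernel are never compared with the sizes of the stopping squares. Thus we need no decomposition into good and bad functions, no separate tail estimates, no moment conditions and no interpolation theorem.

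A reader who grants Seeger's inequality, as [KL] does, needs only Sections 2 and 3. We do not assume it. A weaker estimate on a single annulus is enough, and Section 4 proves it directly. That proof uses one decomposition into sectors. It avoids the second, finer decomposition and the vector-valued interpolation in Seeger's method (see [CaS, §3.2] for a recent account).

Several ideas are borrowed. The optimization in Lemma 2 is Hedberg's [H], and the form of the recursion is Lerner's [L]. In Section 4, the sectors and their biorthogonality come from Fefferman [F] and Córdoba [Co]. Grouping pairs of sectors by separation, and using orthogonality between annuli, come from Seeger [S]. The bound for equally spaced frequencies is an observation of Carleson (see [CaS]).

### Conventions

We use $\hat h(\xi)=\int h(x)e^{-2\pi ix\cdot\xi}dx$. Squares are half-open with sides parallel to the axes, $\ell(Q)$ is the side length, and $3Q$ is the concentric triple. The letter $h$ denotes a bounded, compactly supported function.

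The operator $M$ is the centered maximal operator over discs $D(x,t)$. We use its weak type $(1,1)$, and the bound $\Phi*|h|\le\|\Phi\|_1Mh$ for radially decreasing $\Phi\ge0$.

The hypothesis on $q$ says exactly that $q(r-3)>r$. We can therefore fix $s\in(4,r)$ so close to $4$ that
$$
\varepsilon:=q(r-s+1)-r>0. \tag{1}
$$
Implicit constants depend only on $\lambda$, $q$ and $s$.

## 2. The pointwise inequality

Let $N$ range over $1,2,4,8,\dots$. Choose $\psi\in C_c^\infty((\frac14,4))$ with $\sum_N\psi(N^2t)=1$ for $0<t\le1$. Put $\Psi(t)=t^\lambda\psi(t)$, and let $T_N$ be the multiplier operator with symbol
$$
m_N(\xi)=\Psi\big(N^2(1-|\xi|^2)\big).
$$
Since $-2\lambda=\frac4r-1$, we have pointwise
$$
Bh=\sum_NN^{4/r-1}\,T_Nh. \tag{2}
$$
The following lemma is proved in Section 4.

**Lemma 1.** *Uniformly in $N$,*

(a) $|T_Nh|\lesssim N\,Mh$;

(b) $\|T_Nh\|_s^s\lesssim N^{s-4}\,\|h\|_\infty^{s-2}\,\|T_Nh\|_2^2$.

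Define the sublinear operator
$$
Sh=\Big(\sum_NN^{4-s}|T_Nh|^s\Big)^{1/s}.
$$
At most two of the $m_N$ are nonzero at any point. So Lemma 1(b) and Plancherel's theorem give
$$
\|Sh\|_s^s\lesssim\|h\|_\infty^{s-2}\|h\|_2^2. \tag{3}
$$
(For comparison, Seeger's inequality in dual form is the stronger bound $\|Sh\|_s\lesssim\|h\|_s$.)

**Lemma 2.** $|Bh|^r\lesssim(Mh)^{r-s}(Sh)^s$.

*Proof.* By Lemma 1(a) and the definition of $S$,
$$
N^{-1}|T_Nh|\lesssim\min\big(Mh,\;N^{-4/s}Sh\big).
$$
Let $t>0$. In (2), use the first bound when $N^4\le t$ and the second when $N^4>t$. Since $s<r$, summing the two geometric series gives
$$
|Bh|\lesssim t^{1/r}Mh+t^{1/r-1/s}Sh.
$$
At each point take $t=(Sh/Mh)^s$. If $Mh$ or $Sh$ vanishes at the point, so does $Bh$. ∎

## 3. Proof of the Theorem

**Lemma 3.** *Let $P$ be a square, and let $g$ be bounded and vanish outside $3P$. There is a family $\mathcal Q$ of disjoint dyadic subsquares of $P$, of total area at most $|P|/10$, such that*
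$$
\Big\|Bg-\sum_{Q\in\mathcal Q}1_Q\,B(g1_{3Q})\Big\|_{L^r(P)}\lesssim|P|^{1/r}\langle g\rangle_{3P,q}.
$$

*Proof.* We may assume $\langle g\rangle_{3P,q}=1$. Put $G=|g|^q+1_{3P}$, so that $\int G=18|P|$. For a large absolute constant $A$, the set
$$
\Omega=\{x\in P:MG(x)>A\}
$$
has measure at most $|P|/10$. Let $\mathcal Q$ consist of the maximal dyadic subsquares of $P$ contained in $\Omega$. They partition $\Omega$, because $\Omega$ is relatively open in $P$.

For $U\in\{B,M,S\}$, define a function on $P$ by
$$
\widetilde Uh=\begin{cases}U(h1_{(3Q)^c})&\text{on }Q\in\mathcal Q,\\ Uh&\text{on }P\setminus\Omega.\end{cases}
$$
We must show that $\|\widetilde Bg\|_{L^r(P)}\lesssim|P|^{1/r}$.

The parent of each $Q\in\mathcal Q$ contains a point $x_Q$ with $MG(x_Q)\le A$. Let $x\in Q$. If $t\ge\ell(Q)$, then $D(x,t)\subset D(x_Q,4t)$, so the average of $G$ over $D(x,t)$ is at most $16A$. Smaller discs centered at $x$ lie in $3Q$, and $3Q\subset D(x,3\ell(Q))$. Hence
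$$
\widetilde MG\lesssim1\ \text{ on }P,\qquad\int_{3Q}G\lesssim|Q|\ \text{ for }Q\in\mathcal Q. \tag{4}
$$

Write $g$ as the finite sum $\sum_{k\ge0}g_k$, where $g_0=g1_{\{|g|\le1\}}$ and $g_k=g1_{\{2^{k-1}<|g|\le2^k\}}$ for $k\ge1$. Since $G\gtrsim2^{kq}$ wherever $g_k\ne0$,
$$
|g_k|\le2^k,\qquad|g_k|\lesssim2^{k(1-q)}G,\qquad|g_k|^2\lesssim2^{k(2-q)}G.
$$
By (4), $\widetilde Mg_k\lesssim2^{k(1-q)}$ on $P$. On each $Q\in\mathcal Q$ we have $\widetilde Sg_k\le Sg_k+S(g_k1_{3Q})$. So (3) and (4) give
$$
\int_P(\widetilde Sg_k)^s\lesssim2^{k(s-q)}\Big(\int G+\sum_{Q\in\mathcal Q}\int_{3Q}G\Big)\lesssim2^{k(s-q)}|P|.
$$
Lemma 2 is pointwise, so it also holds with tildes on all three operators. By (1),
$$
\int_P|\widetilde Bg_k|^r\lesssim2^{k(1-q)(r-s)}\,2^{k(s-q)}|P|=2^{-k\varepsilon}|P|.
$$
Since $\widetilde B$ is linear, taking $r$-th roots and summing over $k$ finishes the proof. ∎

*Proof of the Theorem.* Let $P_0$ be a square containing the supports of $f$ and $g$. For each dyadic subsquare $P$ of $P_0$, let $\mathcal Q(P)$ be the family that Lemma 3 gives for $g1_{3P}$, and put
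$$
I(P)=\int_P|f|\,|B(g1_{3P})|.
$$
Since $B$ is self-adjoint, $|\langle Bf,g\rangle|\le I(P_0)$. For $Q\in\mathcal Q(P)$ we have $3Q\subset3P$, so Lemma 3 and Hölder's inequality give
$$
I(P)\le C|P|\,\langle f\rangle_{3P,p}\langle g\rangle_{3P,q}+\sum_{Q\in\mathcal Q(P)}I(Q). \tag{5}
$$

Let $\mathcal F_0=\{P_0\}$ and $\mathcal F_{n+1}=\bigcup_{P\in\mathcal F_n}\mathcal Q(P)$. The squares in $\mathcal F_n$ have total area at most $10^{-n}|P_0|$. Also $I(P)\le3\|f\|_\infty\|g\|_\infty|P|$, because $B$ is a contraction on $L^2$. Thus $\sum_{P\in\mathcal F_n}I(P)\to0$.

Iterating (5) therefore gives the required inequality with $\mathcal S=\{3P:P\in\bigcup_n\mathcal F_n\}$. The sets $E_{3P}=P\setminus\bigcup_{Q\in\mathcal Q(P)}Q$ are pairwise disjoint, and $|E_{3P}|\ge\frac9{10}|P|=\frac1{10}|3P|$. So $\mathcal S$ is sparse. ∎

## 4. Proof of Lemma 1

The operator $T_1$ has a Schwartz kernel, so $|T_1h|\lesssim Mh\le\|h\|_\infty$. This gives both claims for $N=1$. From now on $N\ge2$.

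### Sectors

Choose $0\le\chi\in C_c^\infty((-1,1))$ with $\sum_{a\in\mathbb Z}\chi(t-a)=1$. For $1\le a\le4N$, let $\theta_a=\frac{\pi a}{2N}$ and $e_a=(\cos\theta_a,\sin\theta_a)$. Define $K_a$ by
$$
\widehat{K_a}(\xi)=m_N(\xi)\,\chi\Big(\frac{2N}\pi(\arg\xi-\theta_a)\Big),
$$
with $\arg\xi$ taken within $\pi$ of $\theta_a$. Let $\Theta_a$ be the support of $\widehat{K_a}$. Then $T_Nh=\sum_aK_a*h$.

In the coordinates $\xi=(1+\sigma/N^2)e_a+(\tau/N)e_a^\perp$, the symbol $\widehat{K_a}$ is
$$
\Psi\Big(-2\sigma-\tau^2-\frac{\sigma^2}{N^2}\Big)\,\chi\Big(\frac{2N}\pi\arctan\frac{\tau/N}{1+\sigma/N^2}\Big)
$$
on the half-plane $\xi\cdot e_a>0$, and it vanishes elsewhere. On $\Theta_a$ we have $|\sigma|,|\tau|\le6$ and $1+\sigma/N^2\gtrsim1$. So all $(\sigma,\tau)$-derivatives are bounded uniformly in $N$ and $a$. Integration by parts gives
$$
|K_a|\lesssim w_a:=N^{-3}(1+\rho_a)^{-5},\qquad\rho_a(x)=\frac{|x\cdot e_a|}{N^2}+\frac{|x\cdot e_a^\perp|}N. \tag{6}
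$$
Note that $w_a$ is even, $\int w_a\lesssim1$, and $\rho_a(x)\ge|x|/N^2$.

### Proof of (a)

Let $x\ne0$ and $t=|x|/N^2$. For each integer $n\ge0$, only $O(1)$ of the lines $\mathbb Re_a$ make an angle in $[\frac nN,\frac{n+1}N)$ with $x$. For these indices, $\rho_a(x)\gtrsim nt$. Hence
$$
\sum_aw_a(x)\lesssim N^{-3}(1+t)^{-3}\sum_{n\ge0}(1+nt)^{-2}\le N^{-3}\,t^{-1}(1+t)^{-2}.
$$
The right side is a radially decreasing function of $x$ with integral $2\pi N$. This proves (a).

### Proof of (b)

Assume $\|h\|_\infty=1$, and put $v_a=K_a*h$. By (6) and Plancherel's theorem,
$$
|v_a|\lesssim1,\qquad\sum_a\|v_a\|_2^2\le\|T_Nh\|_2^2. \tag{7}
$$
It suffices to estimate $v=\sum_{a=1}^Nv_a$, since the other three quarters of the circle are treated identically.

For $L=1,2,4,\dots,N$ and $1\le a,b\le N$, write $a\sim_Lb$ if $L\le|a-b|+1<2L$. Then
$$
v^2=\sum_LF_L,\qquad F_L:=\sum_{a\sim_Lb}v_av_b,\qquad|F_L|\lesssim NL.
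$$
We claim that
$$
\|F_L\|_2\lesssim\|T_Nh\|_2. \tag{8}
$$
Since $s>4$, this gives
$$
\|v\|_s^2\le\sum_L\|F_L\|_{s/2}\le\sum_L\|F_L\|_\infty^{1-4/s}\|F_L\|_2^{4/s}\lesssim N^{2-8/s}\|T_Nh\|_2^{4/s}.
$$
Raising to the power $s/2$ proves (b). It remains to prove (8), which takes three steps.

**Step 1: biorthogonality.** Let $\xi\in\Theta_a$ and $\eta\in\Theta_b$ have arguments $\alpha,\beta\in[0,\frac{3\pi}4]$. In complex notation,
$$
\xi+\eta=2\cos\tfrac{\alpha-\beta}2\;e^{i(\alpha+\beta)/2}+O(N^{-2}).
$$
The cosine is bounded below, so $\xi+\eta$ determines both $\alpha+\beta$ and $\cos\frac{\alpha-\beta}2$ up to $O(N^{-2})$. Since $|\cos x-\cos y|\gtrsim|x-y|^2$ on $[0,\frac\pi2]$, it determines $|\alpha-\beta|$ up to $O(N^{-1})$.

Thus each point lies in $O(1)$ of the sets $\Theta_a+\Theta_b$. By Plancherel's theorem,
$$
\|F_L\|_2^2\lesssim\sum_{a\sim_Lb}\int|v_a|^2|v_b|^2. \tag{9}
$$
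For $L=1$, (8) now follows from (7). Assume from now on that $L\ge2$, so that $a\sim_Lb$ implies $L/2\le|a-b|<2L$.

**Step 2: Bessel's inequality.** Choose $\nu_a\in\mathbb Z^2$ with $|\nu_a-Ne_a|\le1$. Each lattice point is chosen $O(1)$ times, and $|N\xi-\nu_a|\le10$ on $\Theta_a$. Fix a Schwartz function $\phi$ with $\hat\phi=1$ on $\{|\xi|\le10\}$, and set
$$
h_a(x)=\int h(x-Ny)\,\phi(y)\,e^{2\pi i\nu_a\cdot y}\,dy.
$$
For fixed $x$, these numbers are Fourier coefficients of the $\mathbb Z^2$-periodization of $y\mapsto h(x-Ny)\phi(y)$. That periodization is $O(1)$, so Bessel's inequality gives
$$
\sum_a|h_a(x)|^2\lesssim1. \tag{10}
$$

Since $\widehat{h_a}(\xi)=\hat\phi(N\xi-\nu_a)\hat h(\xi)$, we have $v_a=K_a*h_a$. We also have $v_a=K_a'*v_a$, where $\widehat{K_a'}$ is a fixed bump function of $(\sigma,\tau)$ equal to $1$ on $[-6,6]^2$. As in (6), $|K_a'|\lesssim w_a$. The Cauchy–Schwarz inequality therefore gives
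$$
|v_a|^2\lesssim w_a*|h_a|^2,\qquad|v_b|^2\lesssim w_b*|v_b|^2. \tag{11}
$$

**Step 3: two crossing tubes.** Fix $b$, and put
$$
\rho(x)=\frac{|x\cdot e_b|}{N^2}+\frac{|x\cdot e_b^\perp|}{LN},\qquad W=\frac{(1+\rho)^{-3}}{LN^3}.
$$
Then $\int W\lesssim1$ and $\rho\le\rho_b$. If $a\sim_Lb$, then $|e_a-e_b|\le\pi L/N$, so also $\rho\lesssim\rho_a$. Hence
$$
1+\rho(x)\lesssim(1+\rho_a(y))(1+\rho_b(x-y)).
$$
It follows that
$$
\begin{aligned}
(1+\rho(x))^3\,(w_a*w_b)(x)&\lesssim N^{-6}\int\Big(1+\frac{|y\cdot e_a^\perp|}N\Big)^{-2}\Big(1+\frac{|(x-y)\cdot e_b^\perp|}N\Big)^{-2}dy\\
&=\frac{4N^{-4}}{|\sin(\theta_a-\theta_b)|}\lesssim\frac1{LN^3}.
\end{aligned}
$$
The integral was computed in the variables $y\cdot e_a^\perp$ and $y\cdot e_b^\perp$.

Thus $w_a*w_b\lesssim W$ for every $a\sim_Lb$, and $W$ does not depend on $a$. By (11), the evenness of $w_b$, and (10),
$$
\begin{aligned}
\sum_{a:\,a\sim_Lb}\int|v_a|^2|v_b|^2&\lesssim\int|v_b|^2\sum_{a:\,a\sim_Lb}w_b*w_a*|h_a|^2\\
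&\lesssim\int|v_b|^2\,\Big(W*\sum_a|h_a|^2\Big)\lesssim\|v_b\|_2^2.
\end{aligned}
$$
Summing over $b$ and using (9) and (7) proves (8). This completes the proof of Lemma 1, and with it the Theorem. ∎

## References

[BRS] D. Beltran, J. Roos and A. Seeger, *Bochner–Riesz means at the critical index: weighted and sparse bounds*, arXiv:2309.13487.

[CaS] A. Carbery and A. Seeger, *Mollified disc multipliers*, arXiv:2609.32919.

[CS] L. Carleson and P. Sjölin, *Oscillatory integrals and a multiplier problem for the disc*, Studia Math. 44 (1972), 287–299.

[Ch] M. Christ, *Weak type endpoint bounds for Bochner–Riesz multipliers*, Rev. Mat. Iberoamericana 3 (1987), 25–31.

[Co] A. Córdoba, *A note on Bochner–Riesz operators*, Duke Math. J. 46 (1979), 505–511.

[F] C. Fefferman, *A note on spherical summation multipliers*, Israel J. Math. 15 (1973), 44–52.

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

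[KL] R. Kesler and M. T. Lacey, *Sparse endpoint estimates for Bochner–Riesz multipliers on the plane*, Collect. Math. 69 (2018); arXiv:1707.05844.

[LMR] M. T. Lacey, D. Mena and M. C. Reguera, *Sparse bounds for Bochner–Riesz multipliers*, J. Fourier Anal. Appl. 25 (2019); arXiv:1705.09375.

[L] A. K. Lerner, *A weak type estimate for rough singular integrals*, arXiv:1705.07397, Section 3.

[S] A. Seeger, *Endpoint inequalities for Bochner–Riesz multipliers in the plane*, Pacific J. Math. 174 (1996), 543–553.
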